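\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Kotani-Last and Schr\"odinger conjectures]{Elementary counterexamples to the Kotani-Last and Schr\"odinger conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
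Avila proved that ac spectrum of an ergodic one-dimensional Schr\"odinger operator forces neither almost periodicity of the potential nor boundedness of the eigenfunctions. We give a short proof of his four theorems from Floquet theory and basic properties of Herglotz functions, treating the line and the lattice together. Unbounded eigenfunctions are obtained just by adding small, periodically spaced bumps. The resulting potentials are limit-periodic and have purely ac spectrum for every phase.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the continuum Schr\"odinger operator
\begin{equation}
(H_Vu)(t)=-u''(t)+V(t)u(t)
\end{equation}
on $L^2(\R)$, and its discrete counterpart
\begin{equation}
(H_Vu)(t)=u(t+1)+u(t-1)+V(t)u(t)
\end{equation}
on $\ell^2(\Z)$. The potentials are of the form $V(t)=v(F_t(x))$. Here $F_t$ is a continuous flow, or the $t$-th iterate of a homeomorphism, on a compact metric space $X$. It preserves an ergodic probability measure $\sigma$ of full support, and the sampling function $v:X\to\R$ is continuous. An \emph{eigenfunction} is any solution of $H_Vu=Eu$, square integrable or not.

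For a long time, all known examples with absolutely continuous (ac) spectrum suggested that the following questions have positive answers.

\begin{problem}[Kotani-Last Conjecture]
Must an ergodic potential with some ac spectrum be almost periodic?
\end{problem}

\begin{problem}[Schr\"odinger Conjecture]
Must the eigenfunctions be bounded at almost every energy in the essential support of the ac spectrum?
\end{problem}

Avila \cite{A} answered both in the negative, in both settings. We give a simpler proof of his results, in the following form.

\begin{thm}\label{unbounded}
In both the continuum and the discrete case, there are a minimal, uniquely ergodic system and a sampling function such that the potentials are limit-periodic, their common spectrum $\Sigma$ has positive measure, and for every $x$:
\begin{enumerate}
\item the spectrum is purely ac, with essential support $\Sigma$;
\item for almost every $E\in\Sigma$, all non-trivial eigenfunctions are unbounded.
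\end{enumerate}
Moreover, there is $\Lambda\subset\Sigma$ of full measure such that, for every $E\in\Lambda$ and almost every $x$, all non-trivial eigenfunctions are unbounded.
\end{thm}

\begin{thm}\label{wm}
There are a flow $F_t$ and a non-constant sampling function $v$ such that the flow and its time-one map are both minimal, uniquely ergodic and weak mixing, and for every $x$:
\begin{enumerate}
\item the continuum operator with potential $v(F_t(x))$, $t\in\R$, has purely ac spectrum;
\item the discrete operator with potential $v(F_t(x))$, $t\in\Z$, has some ac spectrum.
\end{enumerate}
\end{thm}

Weak mixing rules out almost periodicity of these potentials. Theorem \ref{wm} contains Theorems 2 and 4 of \cite{A}, and Theorem \ref{unbounded} contains Theorems 1 and 3. The latter give purely ac spectrum only in the continuum, and only for almost every $x$.

\begin{rem}
On the lattice, the example behind Theorem \ref{unbounded} is
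\begin{equation}
V=\sum_{j\ge1}\eps_j\mathbf 1_{p_j\Z},\qquad \eps_j>0,\quad \sum_j\eps_j<\infty,\quad p_j\mid p_{j+1},
\end{equation}
for suitable $\eps_j$ and $p_j$. Hierarchical potentials of this shape, with other parameters, were studied by Kunz, Livi and S\"ut\H{o} \cite{KLS}.
\end{rem}

\subsection{Further perspective}

The Kotani-Last Conjecture now has several disproofs. Volberg and Yuditskii \cite{VY} treated Jacobi matrices through Hardy spaces on Widom domains, and Damanik and Yuditskii \cite{DY} carried that method to the continuum. You and Zhou \cite{YZ} gave a short argument resting on reducibility theory for quasiperiodic cocycles and on the weak mixing flows of Fayad \cite{F}. For Dirac operators, see \cite{DELL}. Our proof of Theorem \ref{wm} uses none of these theories.

For the Schr\"odinger Conjecture, we know of no earlier disproof other than \cite{A}. Growth there comes from a logarithmic accumulation of small contributions, and so it does here. A similar accumulation drives Denisov's counterexample \cite{De} to the strong nonlinear Carleson conjecture, where it is the argument of a scattering coefficient that diverges.

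\subsection{Principles of construction}

As in \cite{A}, the examples are limits of periodic potentials, and we take three more ideas from that paper.
\begin{itemize}
\item A perturbation of size $\eps$ costs $O(\eps)$ of the spectrum, but amplifies eigenfunctions by about $\eps/|\sin\omega|$, where $\omega$ is an equidistributed phase. This gain has mean of order $\eps\log(1/\eps)$.
\item The gains of successive steps line up somewhere if each period is repeated many times.
\item Weak mixing comes from running through a periodic potential at two slightly different speeds.
\end{itemize}
No result of \cite{A} is used. The simplification has three sources.

First, Theorem \ref{unbounded} needs no slow deformation. In \cite{A} each perturbation is slowly switched on and off, to keep the Floquet solution under control at a base point. On the lattice this takes one-parameter families of potentials and a four-stage operation on them. We add one bump every $N$ periods and never undo it. The loss of spectrum is bounded by $\eps$ times the \emph{integral over energies} of the squared Floquet solution. That integral is the mass of a spectral measure, so it is bounded regardless of the previous steps. The gain is recorded by a single integral, which replaces the probabilistic argument of \cite{A}.

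Second, absolute continuity takes care of itself. By Lemma \ref{limit}, a fast limit of periodic potentials has purely ac spectrum as soon as each stage loses very little spectrum in measure. This replaces Kotani theory and the separate estimates on densities of states and on spectral densities.

Third, in Theorem \ref{wm} we take the speeds $1\pm1/n$, a symmetric variant of the ``crumbling'' of \cite{A}. The first-order corrections to the rotation angle then cancel, and one function serves both the line and the lattice.

\section{Preliminaries}

Let $\LL$ denote $\R$ or $\Z$. When $\LL=\Z$, intervals in $\LL$ consist of integers and integrals over $\LL$ are sums. A \emph{potential} is a bounded continuous function $V:\LL\to\R$, and $\|V\|$ is its sup norm. From now on $F_t$ is the shift $F_tV=V(t+\cdot)$, and $\Orb V=\{F_tV:t\in\LL\}$. On uniformly bounded sets of potentials, locally uniform convergence is given by the metric
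\begin{equation}\label{metric}
d(U,W)=\sup_t\frac{|U(t)-W(t)|}{1+t^2},\qquad\text{with}\quad d(F_tU,F_tW)\le2(1+t^2)\,d(U,W).
\end{equation}
We write $|\Gamma|$ for Lebesgue measure, and $J_k=(-k,k)$. The facts recalled in the next two subsections are classical; see \cite{L,T}.

\subsection{Spectral measures}

The diagonal Green function $G_V(z)=(H_V-z)^{-1}(0,0)$ maps the upper half-plane to itself, and so does $-1/G_V$. Its boundary values $G_V(E+i0)$ are finite and non-zero almost everywhere. Let $\mu_V$ and $\nu_V$ be the vague limits, as $y\downarrow0$, of
\[
\Im G_V(E+iy)\,dE\qquad\text{and}\qquad\Im(-1/G_V(E+iy))\,dE.
\]
The densities of their ac parts are given by the same expressions at $y=0$, and $\mu_V/\pi$ is the spectral measure of the point mass at $0$.
\begin{itemize}
\item[(G1)] If $J$ is bounded and $\|V\|\le D$, then $\mu_V(J)\le C(J,D)$. Indeed, $\mu_V(\R)=\pi$ on the lattice, and $\int(E+D+1)^{-1}d\mu_V=\pi G_V(-D-1)\le\pi/2$ on the line.
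\item[(G2)] If the $W_n$ are uniformly bounded and $d(W_n,W)\to0$, then $G_{W_n}\to G_W$ locally uniformly. Hence $\mu_{W_n}\to\mu_W$ and $\nu_{W_n}\to\nu_W$ vaguely.
\item[(G3)] If $\mu_{F_tV}$ is ac for every $t$, then $H_V$ has purely ac spectrum.
\end{itemize}
Let $\cR(V)$ be the set of $E$ with $G_V(E+i0)\in i(0,\infty)$. Since $\mu_V$ has positive density there, $\cR(V)$ lies in the essential support of the ac spectrum.

\subsection{Periodic case}

A periodic potential $V$ will always come with a period $p\in\N$, not necessarily the least one. Let $\Delta(E)$ be the trace of the monodromy (the transfer matrix over a period), and let $\Omega(V)=\{E:|\Delta(E)|<2\}$. The spectrum is purely ac, and is the union of $\Omega(V)$ and a locally finite set. On $\Omega(V)$ we have $\Delta'\ne0$.

For $E\in\Omega(V)$ there is a unique eigenfunction $\psi$, the Floquet solution, with $\psi(0)>0$,
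\begin{equation}\label{floquet}
\psi(t+p)=e^{i\theta}\psi(t),\qquad \Im\big(\overline{\psi(t)}\psi'(t)\big)=1,
\end{equation}
where $\psi'(t)$ is replaced by $\psi(t+1)$ on the lattice. Both $\psi$ and $\theta\in(-\pi,\pi)\setminus\{0\}$ depend smoothly on $E$. Since $\Delta=2\cos\theta$, we have $d\theta/dE\ne0$. The Green function extends continuously to $\Omega(V)$, where
\begin{equation}\label{green}
G_{F_tV}(E+i0)=\tfrac i2|\psi(t)|^2.
\end{equation}
Together with (G1), this gives for bounded $J$, $\|V\|\le D$ and every $t$,
\begin{equation}\label{mass}
\int_{J\cap\Omega(V)}|\psi(t)|^2\,dE\le2C(J,D).
\end{equation}
The point of \eqref{mass} is that it does not involve the period.

We will average over phases by means of Fej\'er's lemma.

\begin{lemma}\label{fejer}
Let $\theta$ be a $C^1$ function without critical points on an open subset of $\R$, and let $\Gamma$ be a bounded measurable subset of its domain. Let $f:\Gamma\times\R/2\pi\Z\to\C$ be bounded, measurable in the first variable and continuous in the second. Then
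\[
\lim_{N\to\infty}\int_\Gamma f(E,N\theta(E))\,dE=\int_\Gamma\frac1{2\pi}\int_0^{2\pi}f(E,\omega)\,d\omega\,dE.
\]
\end{lemma}

\begin{proof}
For $f=g(E)e^{ij\omega}$ this is the Riemann-Lebesgue Lemma. In general, the Fej\'er means of $f(E,\cdot)$ converge uniformly for each $E$, and boundedly, so the result follows by dominated convergence.
\end{proof}

\subsection{Limits of periodic potentials}

The first lemma is the known fact that limits of reflectionless operators are reflectionless (see \cite{R,PR}, and \cite{G} for a recent use with limit-periodic operators). We recall the usual argument with Krein functions.

\begin{lemma}\label{closed}
Let $W_n$ be uniformly bounded periodic potentials with $d(W_n,W)\to0$. If a measurable set $\Gamma$ lies in $\Omega(W_n)$ for all large $n$, then $|\Gamma\setminus\cR(W)|=0$.
\end{lemma}

\begin{proof}
The harmonic functions $\arg G_{W_n}$ take values in $(0,\pi)$ and converge pointwise to $\arg G_W$. Each is the Poisson integral of its boundary values, so the boundary values converge weak-$*$ in $L^\infty(\R)$. By \eqref{green} they equal $\pi/2$ on $\Gamma$ for large $n$. Hence $\arg G_W(E+i0)=\pi/2$ almost everywhere on $\Gamma$.
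\end{proof}

\begin{lemma}\label{singular}
For every periodic $V$ and $k\in\N$ there is $\delta=\delta(V,k)>0$ with the following property. If $\|W\|\le1$, $d(W,\Orb V)\le\delta$ and $|J_k\cap\Omega(V)\setminus\cR(W)|\le\delta$, then the singular part of $\mu_W$ gives $J_k$ mass less than $1/k$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $W_n$ with $\delta\to0$. Passing to a subsequence and shifting $V$, we may assume that $d(W_n,V)\to0$. Let $g=\Im G_V(\cdot+i0)$ and $g_n=\Im G_{W_n}(\cdot+i0)$. On $\Omega(V)$, the function $g$ is continuous and positive, $\mu_V=g\,dE$ and $\nu_V=g^{-1}dE$. On $\cR(W_n)$, the ac parts of $\mu_{W_n}$ and $\nu_{W_n}$ have densities $g_n$ and $g_n^{-1}$.

Let $0\le\chi\le1$ be continuous, with compact support in $J_k\cap\Omega(V)$. Since $2g\le g_n+g^2g_n^{-1}$,
\[
2\int_{\cR(W_n)}\chi g\,dE\le\mu^{ac}_{W_n}(J_k)+\int\chi g^2\,d\nu_{W_n}.
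\]
The left side tends to $2\int\chi\,d\mu_V$. By (G2), the last term tends to $\int\chi\,d\mu_V$. Taking the supremum over $\chi$, we get $\liminf\mu^{ac}_{W_n}(J_k)\ge\mu_V(J_k)$. But $\mu_{W_n}(J_k)\to\mu_V(J_k)$, because $\mu_V$ has no atoms. So the singular mass of $J_k$ tends to $0$, a contradiction.
\end{proof}

Consider periodic potentials $V_k$, $k\ge1$, with $\|V_k\|\le1$, and numbers $\delta_k>0$, with $\delta_0=1$. We call them \emph{admissible} if for all $k\ge1$,
\begin{gather}
\delta_k\le\min\{\delta_{k-1}/2,\ \delta(V_k,k)\},\label{adm1}\\
|J_k\cap\Omega(V_k)\setminus\Omega(V_{k+1})|\le\delta_k/2.\label{adm2}
\end{gather}

\begin{lemma}\label{limit}
Let $(V_k,\delta_k)$ be admissible. Let $X$ be a shift invariant set of potentials bounded by $1$, such that $d(W,\Orb V_k)\le\delta_k$ for all $W\in X$ and all $k$. Then for every $W\in X$, the operator $H_W$ has purely ac spectrum, and $\cR(W)$ contains almost every point of $\bigcup_k\bigcap_{j\ge k}\Omega(V_j)$.
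\end{lemma}

\begin{proof}
The second claim follows from Lemma \ref{closed}. It implies that
\[
|J_k\cap\Omega(V_k)\setminus\cR(W)|\le\sum_{j\ge k}\delta_j/2\le\delta_k.
\]
By Lemma \ref{singular}, the singular part of $\mu_W$ gives $J_k$ mass less than $1/k$ for every $k$, so it vanishes. The same holds for each $F_tW$, and (G3) applies.
\end{proof}

\section{Unbounded eigenfunctions}

For periodic $V$ and $E\in\Omega(V)$, we measure the size of the eigenfunctions by
\[
m_V(E)=\max_t|\psi(t)|^2.
\]

\subsection{Construction of periodic potentials}

Our aim is to make $m_V$ large at almost no cost.

\begin{lemma}\label{main}
Let $V$ be periodic, let $J$ be a bounded interval, and let $M>0$, $0<\eta<1$. There is a periodic $\tilde V$ with $\|\tilde V-V\|<\eta$ such that all $E\in J\cap\Omega(V)$, outside a set of measure less than $\eta$, satisfy $E\in\Omega(\tilde V)$ and $m_{\tilde V}(E)>M$.
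\end{lemma}

A \emph{bump} is a continuous $\phi\ge0$ supported in $[0,1]$ with $\int\phi=1$. On the lattice we always take $\phi=\mathbf 1_{\{0\}}$. For $\eps>0$ and $N\ge2$, the \emph{$(\eps,N)$-kick} of a $p$-periodic $V$ is the $Np$-periodic potential
\begin{equation}
\tilde V=V+\eps\sum_{j\in\Z}\phi(\cdot-jNp).
\end{equation}
Lemma \ref{main} will be proved by repeated kicks, after three preliminary steps. Put
\[
\kappa_N(E)=\min_{\gamma\in\R}\ \max_{0\le j<N}\cos^2(j\theta(E)+\gamma).
\]
Then $\kappa_N(E)\to1$ whenever $\theta(E)/\pi$ is irrational, hence for almost every $E\in\Omega(V)$.

\begin{lemma}\label{align}
For $E\in\Omega(V)$, $a,b\in\C$, and any closed interval $I\subset\LL$ of length at least $Np$,
\[
\max_I|a\psi+b\overline\psi|^2\ge\kappa_N\,(|a|+|b|)^2\,m_V.
\]
\end{lemma}

\begin{proof}
The interval contains points $t_0+jp$, $0\le j<N$, with $|\psi(t_0)|^2=m_V$. At these points $a\psi+b\overline\psi$ equals, up to a unimodular factor,
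\[
\sqrt{m_V}\,\big(|a|e^{i(j\theta+\gamma)}+|b|e^{-i(j\theta+\gamma)}\big),
\]
with $\gamma$ independent of $j$. Take the real part.
\end{proof}

\begin{lemma}\label{kick}
Fix $V$, $\phi$ and $\eps$. For $E\in\Omega(V)$, let $q=\eps\int\phi|\psi|^2$. There are $r\in[0,q]$ and $\gamma\in\R/2\pi\Z$, continuous in $E$ and independent of $N$, such that the following holds for the $(\eps,N)$-kick $\tilde V$, with $\omega=N\theta+\gamma$.
\begin{enumerate}
\item $E\in\Omega(\tilde V)$ if and only if $|\sin\omega|>r$.
\item In that case, $m_{\tilde V}\ge\kappa_{N-1}\big(1+r/|\sin\omega|\big)\,m_V$.
\item If $q\le1$, then $r\ge e^{-1}\big(\frac\eps2|\int\phi\psi^2|-q^2\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An eigenfunction for the single bump $V+\eps\phi$ has the form $a\psi+b\overline\psi$ on each side of the bump. Let $K$ be the matrix taking the coefficients $(a,b)$ on the left to those on the right, and let
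\[
Q=\frac1{2i}\begin{pmatrix}|\psi|^2&\overline\psi{}^2\\-\psi^2&-|\psi|^2\end{pmatrix},\qquad\|Q\|=|\psi|^2.
\]
By variation of constants, $K=I-\eps Q(0)$ on the lattice. On the line, $K=Y(1)$, where $Y'=\eps\phi QY$ and $Y(0)=I$. In both cases
\[
K=\begin{pmatrix}\alpha&\beta\\\overline\beta&\overline\alpha\end{pmatrix},\quad|\alpha|^2-|\beta|^2=1,\quad\|K\|\le e^q,\quad\Big|\,|\beta|-\frac\eps2\Big|\int\phi\psi^2\Big|\,\Big|\le e^q-1-q.
\]
Set $r=|\beta/\alpha|$ and $\gamma=\arg\alpha$. As $\|K\|=|\alpha|+|\beta|$, we have $r=\tanh\log\|K\|\le q$. For $q\le1$ we have $|\alpha|\le e$ and $e^q-1-q\le q^2$, which gives (3).

Describe eigenfunctions for $\tilde V$ by their coefficients on $[1,Np]$. The monodromy is then $T=K\diag(e^{iN\theta},e^{-iN\theta})$, with trace $2|\alpha|\cos\omega$. Since $|\alpha|^{-2}=1-r^2$, this gives (1).

Suppose that $|\sin\omega|>r$. Let $(a,b)$ be the coefficients of the Floquet solution for $\tilde V$, and let $e^{i\vartheta}$ be its multiplier. The normalization \eqref{floquet} reads $|a|^2-|b|^2=1$, and
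\[
T=\begin{pmatrix}a&\overline b\\b&\overline a\end{pmatrix}\begin{pmatrix}e^{i\vartheta}&0\\0&e^{-i\vartheta}\end{pmatrix}\begin{pmatrix}\overline a&-\overline b\\-b&a\end{pmatrix}.
\]
Comparing first rows, we get $|\alpha\sin\omega|=(|a|^2+|b|^2)|\sin\vartheta|$ and $|\beta|=2|ab\sin\vartheta|$. Therefore
\[
(|a|+|b|)^2=(|a|^2+|b|^2)\Big(1+\frac r{|\sin\omega|}\Big)\ge1+\frac r{|\sin\omega|}.
\]
Lemma \ref{align} on $[1,Np]$ now gives (2).
\end{proof}

\begin{lemma}\label{average}
For $D,M>0$ and a bounded interval $J$, there are a bump $\phi$ and constants $C,c,\eps_0>0$ with the following property. Let $V$ be periodic with $\|V\|\le D$, let $\Gamma\subset J\cap\Omega(V)$ be measurable, and let $0<\eps<\eps_0$. Then for all large $N$, the $(\eps,N)$-kick $\tilde V$ and the set $\tilde\Gamma=\Gamma\cap\Omega(\tilde V)$ satisfy
\begin{gather}
|\Gamma\setminus\tilde\Gamma|\le C\eps,\label{loss}\\
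\int_{\tilde\Gamma}\frac{dE}{m_{\tilde V}}\le\int_\Gamma\frac{dE}{m_V}-c\,\eps\log(1/\eps)\,|S|+\eps,\label{gain}
\end{gather}
where $S=\{E\in\Gamma:m_V(E)\le M\}$. Moreover, $1/m_V\le C$ on $\Gamma$.
\end{lemma}

\begin{proof}
We first choose $\phi$. Consider any periodic $U$ with $\|U\|\le D+1$, and its Floquet solution at $E\in J\cap\Omega(U)$. On the line, the equation and Taylor's formula give
\[
\|\psi'\|\le2\|\psi\|+\tfrac12\|\psi''\|\le C_1\sqrt{m_U},\qquad C_1=C_1(D,J).
\]
On the lattice, $|\psi(t+1)|\le\sqrt{m_U}$, and we put $C_1=1$. In both cases, \eqref{floquet} yields
\[
1\le C_1|\psi(0)|\sqrt{m_U},\qquad\text{hence}\quad1/m_U\le C_1.
\]
If $m_U\le M$, then $\psi(0)^2\ge c_1:=1/(C_1^2M)$, and on the line $|(\psi^2)'|\le2C_1M$. So any bump supported in $[0,c_1/(4C_1M)]$ satisfies $|\int\phi\psi^2|\ge c_1/2$ at such energies. Fix one.

On $S$ we have $q\le\eps M$. By Lemma \ref{kick}(3), there are $c_2,\eps_0\in(0,1)$, depending only on $D,M,J$, such that $r\ge c_2\eps$ on $S$ whenever $\eps<\eps_0$. We also take $\eps_0\|\phi\|\le1$, so that $1/m_{\tilde V}\le C_1$ on $\tilde\Gamma$.

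\emph{The loss.} On $\Gamma\setminus\tilde\Gamma$ we have $|\sin\omega|\le r\le q$. The indicator of this set is thus at most $\max\{2-|\sin\omega|/q,0\}$, whose mean over $\omega$ is at most $2q$. By Lemma \ref{fejer} and \eqref{mass},
\[
\limsup_{N\to\infty}|\Gamma\setminus\tilde\Gamma|\le2\int_\Gamma q\,dE=2\eps\int\phi(t)\int_\Gamma|\psi(t)|^2\,dE\,dt\le4C(J,D)\,\eps.
\]
This proves \eqref{loss}.

\emph{The gain.} Let $s=\min\{1,c_2\eps/|\sin\omega|\}$ on $S$, and $s=0$ on $\Gamma\setminus S$. On $\tilde\Gamma$, Lemma \ref{kick}(2) and the inequality $(1+s)^{-1}\le1-s/2$ give
\[
\frac1{m_{\tilde V}}=\frac{\kappa_{N-1}}{m_{\tilde V}}+\frac{1-\kappa_{N-1}}{m_{\tilde V}}\le\frac1{m_V}-\frac s{2M}+C_1(1-\kappa_{N-1}).
\]
The right side is non-negative on all of $\Gamma$, so its integral over $\Gamma$ bounds $\int_{\tilde\Gamma}dE/m_{\tilde V}$. The integral of the last term tends to $0$ as $N\to\infty$. For $E\in S$, the mean of $s$ over $\omega$ is at least
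\[
\frac2\pi\int_{c_2\eps}^1\frac{c_2\eps}\omega\,d\omega\ge\frac2\pi c_2\,\eps\log(1/\eps).
\]
Lemma \ref{fejer} now gives \eqref{gain}, with $c=c_2/(\pi M)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
Take $\phi,C,c,\eps_0$ from Lemma \ref{average}, with $D=\|V\|+1$. Fix $\rho>0$ with $\rho\|\phi\|<\eta$ and $C\rho<\eta/2$, and let $\eps=\rho/n$ with $n$ large. Starting from $V_0=V$ and $\Gamma_0=J\cap\Omega(V)$, apply Lemma \ref{average} $n$ times with this $\eps$. We obtain $V_j$ and $\Gamma_j\subset\Omega(V_j)$, $j\le n$, with
\[
\|V_j-V\|<\eta,\qquad|\Gamma_0\setminus\Gamma_j|<\eta/2.
\]
Let $S_j=\{E\in\Gamma_j:m_{V_j}(E)\le M\}$. Adding up the inequalities \eqref{gain}, we find
\[
c\rho\log(n/\rho)\,\min_{j<n}|S_j|\le\int_{\Gamma_0}\frac{dE}{m_V}+\rho\le C|J|+\rho.
\]
If $n$ is large, some $S_j$ therefore has measure less than $\eta/2$. Take $\tilde V=V_j$.
\end{proof}

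\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{unbounded}]
Let $V_1=0$. Given $V_k$, of period $p_k$, choose $N_k$ so that $\kappa_{N_k}\ge1/4$ on $J_k\cap\Omega(V_k)$ outside a set of measure $2^{-k}$. Then choose $\delta_k$ satisfying \eqref{adm1} and so small that:
\begin{itemize}
\item[(a)] the closed $\delta_k$-neighborhood of the spectrum of $H_{V_k}$ meets $J_k\setminus\Omega(V_k)$ in measure at most $2^{-k}$;
\item[(b)] if $\|W-F_tV_k\|\le\delta_k$ and $E\in J_k$, then for $0\le s\le N_kp_k$ the transfer matrices of $W$ and $F_tV_k$ from $0$ to $s$ differ by at most $1$ in norm.
\end{itemize}
Let $V_{k+1}$ be given by Lemma \ref{main}, with $J=J_{k+1}$, $M=k+1$ and $\eta=\delta_k/2$. The resulting sequence is admissible. It converges to a limit-periodic $V$, with $\|V-V_k\|\le\delta_k$.

Let $X$ be the uniform closure of $\Orb V$, and let $v(W)=W(0)$. As for any almost periodic function, the shift on $X$ is a minimal, uniquely ergodic translation of a compact Abelian group. For each $W\in X$ there are $t_k$ with $\|W-F_{t_k}V_k\|\le\delta_k$. In particular, the common spectrum $\Sigma$ lies in the neighborhood considered in (a). By the Borel-Cantelli Lemma, almost every $E\in\Sigma$ satisfies, for all large $k$,
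\begin{equation}\label{good}
E\in\Omega(V_k),\qquad m_{V_k}(E)>k,\qquad\kappa_{N_k}(E)\ge1/4.
\end{equation}
Lemma \ref{limit} now gives statement (1), and it follows that $|\Sigma|>0$.

To prove (2), fix $W\in X$, and let $\psi_k$ be the Floquet solution for $V_k$. By \eqref{mass} and Fatou's Lemma, almost every $E\in\Sigma$ also satisfies
\begin{equation}\label{fatou}
\liminf_{k\to\infty}|\psi_k(t_k)|<\infty.
\end{equation}
For such $E$, let $u$ be a real eigenfunction for $W$ with $u(0)=1$. Let $u_k$ be the eigenfunction for $F_{t_k}V_k$ with the same initial data. By (b), $|u-u_k|$ is bounded on $[0,N_kp_k]$, uniformly in large $k$. We can write $u_k=F_{t_k}(a\psi_k+\overline{a\psi_k})$, where $2|a||\psi_k(t_k)|\ge1$. By Lemma \ref{align} and \eqref{good},
\[
\max_{[0,N_kp_k]}|u_k|^2\ge\frac14(2|a|)^2k\ge\frac k{4|\psi_k(t_k)|^2}.
\]
In view of \eqref{fatou}, $u$ is unbounded.

Taking real and imaginary parts, we see that for almost every $E\in\Sigma$, every bounded eigenfunction for $W$ vanishes at $0$. Apply this to $F_sW$ for all rational $s\in\LL$. Then for almost every $E\in\Sigma$, every bounded eigenfunction vanishes identically, which is (2).

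Finally, the pairs $(W,E)$ admitting a non-trivial bounded eigenfunction form a countable union of closed sets: normalize the initial data and prescribe the bound. The existence of $\Lambda$ thus follows from (2) by Fubini's Theorem.
\end{proof}

\section{Breaking almost periodicity}

In this section all potentials are defined on $\R$, and discrete ones arise by restriction. For $p$-periodic $V$, we keep the notation $\Omega(V)$ for the continuum operator. For the discrete operators we use the bounded open set
\[
\Omega^*(V)=\bigcap_{t\in\R}\Omega\big((F_tV)|_\Z\big).
\]

\subsection{Slow deformation}

Let $V$ be smooth, $p$-periodic and constant near $0$. For $n\ge2$, put
\begin{equation}
V^{[n]}=V\circ h,\qquad h(t)=t+\frac1n\dist(t,2np\Z).
\end{equation}
Thus $V^{[n]}$ runs through $n+1$ periods of $V$ at speed $1+1/n$ on $[0,np]$, and through $n-1$ periods at speed $1-1/n$ on $[np,2np]$. It is $2np$-periodic and constant near $0$. It is also smooth, since $h$ sends its corners into $p\Z$. If $V$ is $L$-Lipschitz, then $V^{[n]}$ is $(1+1/n)L$-Lipschitz and
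\begin{equation}\label{near}
d(F_tV^{[n]},F_{h(t)}V)\le L/n\qquad\text{for all }t.
\end{equation}

\begin{lemma}\label{slow}
For every bounded interval $J$, as $n\to\infty$,
\[
|J\cap\Omega(V)\setminus\Omega(V^{[n]})|\to0\qquad\text{and}\qquad|\Omega^*(V)\setminus\Omega^*(V^{[n]})|\to0.
\]
\end{lemma}

\begin{proof}
It is enough to treat energies in a compact interval $I$ contained in $\Omega(V)$, respectively in $\Omega^*(V)$. We will show that the monodromy of $V^{[n]}$, respectively of each $(F_tV^{[n]})|_\Z$, has trace
\begin{equation}\label{trace}
2\cos(2n\Theta(E))+O(1/n),
\end{equation}
where $\Theta$ is smooth and $\Theta'\ne0$. All errors are uniform in $E\in I$ and in $t$. This suffices, by Lemma \ref{fejer} applied to a non-negative continuous function of small mean that equals $1$ near $\pi\Z$.

Let $R_\theta$ be the rotation by angle $\theta$. A matrix in $\SL(2,\R)$ with trace in $(-2,2)$ has a unique \emph{normal form} $BR_\theta B^{-1}$, where $B\in\SL(2,\R)$ is upper triangular with positive diagonal and $0<|\theta|<\pi$. Both $B$ and $\theta$ depend smoothly on the matrix. We omit $E$ from the notation.

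\emph{Continuum case.} For small $\tau$, let $A(\tau)=B(\tau)R_{\theta(\tau)}B(\tau)^{-1}$ be the normal form of the transfer matrix of $t\mapsto V((1+\tau)t)$ over $[0,p/(1+\tau)]$. The monodromy of $V^{[n]}$ is $A(-1/n)^{n-1}A(1/n)^{n+1}$. We have $B(\pm1/n)=B(0)+O(1/n)$, and by Taylor's formula
\[
(n-1)\theta(-1/n)+(n+1)\theta(1/n)=2n\theta(0)+O(1/n).
\]
This gives \eqref{trace} with $\Theta=\theta(0)$, and $\Theta'\ne0$ because $\Delta'\ne0$.

\emph{Discrete case.} Let $A(t,\tau)$ be the transfer matrix across $p$ sites carrying the values $V(t+j(1+\tau))$, $0\le j<p$. It is smooth and $p$-periodic in $t$. For $\tau=\pm1/n$, put
\[
P(t,\tau)=A(t+(n-1)p\tau,\tau)\cdots A(t+p\tau,\tau)A(t,\tau).
\]
For $0\le t<1$, the monodromy of $(F_tV^{[n]})|_\Z$ is
\begin{equation}\label{mono}
P\big((1-\tfrac1n)t,-\tfrac1n\big)\,P\big((1+\tfrac1n)t,\tfrac1n\big).
\end{equation}
Its trace is $1$-periodic in $t$, so no other $t$ need be considered.

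To compute $P$ we conjugate twice, following Fayad and Krikorian \cite{FK}. Let $B(t)$ be the conjugacy in the normal form of $A(t,0)$. For small $\tau$, take the normal form
\[
B(t+p\tau)^{-1}A(t,\tau)B(t)=\tilde B(t,\tau)R_{\theta(t,\tau)}\tilde B(t,\tau)^{-1}.
\]
The left side is a rotation at $\tau=0$, so $\tilde B(t,0)=I$ for all $t$. Hence $\partial_t\tilde B=O(\tau)$, and $\tilde B(t+p\tau,\tau)=\tilde B(t,\tau)+O(\tau^2)$. The matrix $Z(t,\tau)=B(t)\tilde B(t,\tau)$ is $p$-periodic in $t$ and satisfies
\[
Z(t+p\tau,\tau)^{-1}A(t,\tau)Z(t,\tau)=R_{\theta(t,\tau)}+O(\tau^2).
\]
For $\tau=\pm1/n$, multiply $n$ of these identities. The conjugacies telescope, and the errors add up to $O(1/n)$. By the trapezoidal rule, the angles add up to $n\overline\theta(\tau)+O(1/n)$, where $\overline\theta(\tau)$ is the mean of the smooth periodic function $\theta(\cdot,\tau)$. Thus
\[
P(t,\tau)=B(t)R_{n\overline\theta(\tau)}B(t)^{-1}+O(1/n).
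\]
Insert this in \eqref{mono}. As $n\overline\theta(1/n)+n\overline\theta(-1/n)=2n\overline\theta(0)+O(1/n)$, we get \eqref{trace} with $\Theta=\overline\theta(0)$. Finally, $2\cos\theta(t,0)$ is the trace of the monodromy of $(F_tV)|_\Z$. So $\partial_E\theta(t,0)$ never vanishes for $(E,t)\in I\times\R$. It therefore has constant sign, and $\Theta'\ne0$.
\end{proof}

\subsection{The construction}

Let $V_1:\R\to[-1,1]$ be smooth, non-constant, $1$-periodic and constant near $0$. Note that $\Omega^*(V_1)\supset(-1,1)$. Let $L=e\|V_1'\|$, and let $Y$ be the space of $L$-Lipschitz functions $\R\to[-1,1]$. It is compact for the metric $d$, and the shift is a continuous flow on it.

Given $V_k$, of period $p_k$, choose $\delta_k$ satisfying \eqref{adm1} and $2(1+4p_k^2)\delta_k\le1/k$. Then let $V_{k+1}=V_k^{[n_k]}=V_k\circ h_k$, of period $p_{k+1}=2n_kp_k$. Using Lemma \ref{slow}, we take $n_k\ge2^kp_k$ so large that \eqref{adm2} holds and
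\begin{equation}\label{choice}
L/n_k\le\delta_k/2,\qquad|\Omega^*(V_k)\setminus\Omega^*(V_{k+1})|\le2^{-k}.
\end{equation}
All $V_k$ belong to $Y$, since $\prod(1+1/n_k)\le e$.

By \eqref{near}, the circles $\Orb V_k$ converge in the Hausdorff metric to a compact invariant set $X\subset Y$, which is within distance $\delta_k$ of $\Orb V_k$. By \eqref{metric}, for every $W\in X$ there is $U\in\Orb V_k$ with
\begin{equation}\label{shadow}
d(F_tW,F_tU)\le1/k\qquad\text{for }|t|\le2p_k.
\end{equation}

\subsection{Weak mixing}

\begin{lemma}\label{dynamics}
The flow $F_t$ on $X$ and its time-one map are minimal, uniquely ergodic and weak mixing.
\end{lemma}

\begin{proof}
By \eqref{shadow}, each orbit in $X$ comes within $1/k+\delta_k$ of each point of $X$, so the flow is minimal. Let $\sigma_k$ be the invariant probability measure on $\Orb V_k$, and let $g:Y\to\C$ be continuous. Again by \eqref{shadow},
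\[
\frac1{p_k}\int_0^{p_k}g(F_tW)\,dt=\int g\,d\sigma_k+o(1),
\]
uniformly in $W\in X$. So any invariant probability measure $\sigma$ on $X$ equals $\lim\sigma_k$, and the flow is uniquely ergodic.

Fix $s>0$, and let $t_k=p_k\lfloor sn_k/p_k\rfloor$. Then $t_k/n_k\to s$ and $t_k/p_{k+1}\to0$. We claim that
\begin{equation}\label{weak}
\lim_{k\to\infty}\int(g\circ F_{t_k})\,\overline g\,d\sigma=\frac12\int(g\circ F_s+g\circ F_{-s})\,\overline g\,d\sigma.
\end{equation}
To see this, average the integrand on the left along orbit segments of length $p_{k+1}$. Apply \eqref{shadow} at level $k+1$, and then \eqref{near}. Up to $o(1)$, the integral becomes
\[
\frac1{p_{k+1}}\int_0^{p_{k+1}}g(F_{h_k(t+t_k)}V_k)\,\overline{g(F_{h_k(t)}V_k)}\,dt.
\]
For all but a proportion $o(1)$ of the $t$, the points $t$ and $t+t_k$ lie in the same half of $[0,p_{k+1}]$. For those $t$,
\[
h_k(t+t_k)=h_k(t)+t_k\pm t_k/n_k\equiv h_k(t)\pm s+o(1)\pmod{p_k},
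\]
with the sign $+$ on the first half and $-$ on the second. Each half is mapped by $h_k$ affinely onto a whole number of periods of $V_k$. So the average equals $\frac12\int(g\circ F_s+g\circ F_{-s})\overline g\,d\sigma_k+o(1)$, which proves \eqref{weak}.

By density, \eqref{weak} holds for all $g\in L^2(\sigma)$. If $g\ne0$ and $g\circ F_t=e^{i\lambda t}g$ for all $t$, it says that $e^{i\lambda t_k}\to\cos\lambda s$. Then $|\cos\lambda s|=1$ for every $s>0$, so $\lambda=0$. Hence the flow is weak mixing.

The time-one map of a weak mixing flow is weak mixing, and in particular ergodic. If $\sigma'$ is an $F_1$-invariant probability measure, then $\int_0^1(F_t)_*\sigma'\,dt$ is invariant under the flow, so it equals $\sigma$. As $\sigma$ is ergodic for $F_1$, this forces $(F_t)_*\sigma'=\sigma$ for almost every $t$, and so $\sigma'=\sigma$. Thus $F_1$ is uniquely ergodic. It is minimal because $\sigma$ has full support.
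\end{proof}

\begin{proof}[Proof of Theorem \ref{wm}]
Take the flow on $X$, with $v(W)=W(0)$. The function $v$ is non-constant, since on each $\Orb V_k$, and hence on $X$, it has the same range as $V_1$. The dynamical statements are Lemma \ref{dynamics}. The sequence $(V_k,\delta_k)$ is admissible, so Lemma \ref{limit} gives (1).

For (2), let $\Gamma=\bigcap_k\Omega^*(V_k)$. By \eqref{choice}, $|\Gamma|\ge1$. Every $W\in X$ is a limit of potentials $W_k\in\Orb V_k$, and $\Gamma\subset\Omega(W_k|_\Z)$ for all $k$. By Lemma \ref{closed}, $\Gamma$ lies in the essential support of the ac spectrum of the discrete operator with potential $W|_\Z$.
\end{proof}

\end{document}
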